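\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sect}[1]{\par\vspace{15pt}\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\vspace{5pt}\textbf{#1.}\ \itshape}{\par\vspace{5pt}}
\newenvironment{pf}[1][Proof]{\par\textit{#1.}\ }%
 {\hspace*{\fill}\rule{4pt}{7pt}\par\vspace{5pt}}

\begin{document}

\begin{center}
{\Large A short proof of the classification\\[4pt]
of quasifinite $\WW_\infty$-modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10pt}

\noindent{\small\textbf{Abstract.}
An elementary proof is given of the theorem of Su and Xin that the
intermediate series contains every irreducible quasifinite
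$\WW_\infty$-module with no highest and no lowest weight, and every
irreducible quasifinite $\WW(\G,n)^{(1)}$-module when $\G$ is not cyclic.
The proof shows directly that the module or its dual respects the
associative product of differential operators. It needs no reduction to
uniformly bounded modules and no representation theory of the Virasoro
algebra, $\mathfrak{sl}_2$ or $\mathfrak{sl}_\infty$. The companion
statement on indecomposable weight modules is proved for modules without
trivial submodules or quotients, and is shown to fail in general.
\vspace{5pt}

\noindent\textit{Mathematics Subject Classification (2020):}
17B10, 17B65, 17B66, 17B68}

\sect{1. Introduction.}
We first fix the algebras. The ground field $\F$ is algebraically closed
of characteristic zero, and $\G$ is an additive subgroup of $\F^n$,
$n\ge1$, which spans $\F^n$. Regard $R=\F[D_1,\dots,D_n]$ as the ring of
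polynomial functions on $\F^n$. Let $\m_x$ be the maximal ideal of a point
$x$, and put $\m=\m_0$. The space $\cA=\bigoplus_{\beta\in\G}t^\beta\m$ is
an associative algebra under
\[
(t^\beta f)\cdot(t^\gamma g)=t^{\beta+\gamma}f(D+\gamma)g(D),
\tag{1.1}
\]
and $\WW(\G,n)^{(1)}$ is this space with the commutator bracket. For $n=1$
it has a central extension $\widehat\WW(\G,1)^{(1)}=\cA\oplus\F C$, in which
the bracket of $t^\beta[D]_i$ and $t^\gamma[D]_j$ acquires the extra term
\[
\delta_{\beta,-\gamma}(-1)^i\,i!\,j!\binom{\beta+i}{i+j+1}C,
\qquad [D]_i=D(D-1)\cdots(D-i+1).
\tag{1.2}
\]
The case $\G=\Z$ gives $\WW_\infty=\widehat\WW(\Z,1)^{(1)}$.

Throughout, $L$ is either $\WW(\G,n)^{(1)}$ or $\widehat\WW(\G,1)^{(1)}$;
in the first case we put $C=0$. It is $\G$-graded, with
$L_\beta=t^\beta\m$ for $\beta\ne0$ and with $L_0=\m+\F C$ abelian. A graded
$L$-module $V=\bigoplus_{\gamma\in\G}V_\gamma$ is \textbf{quasifinite} if
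every $V_\gamma$ has finite dimension. We identify modules which differ by a
shift of the grading. Irreducibility will only be applied to graded
submodules, so it may be read in the graded or in the ungraded sense.

For $\alpha\in\F^n$, the modules $A_\alpha$ and $B_\alpha$ have a basis
$\{\xi_\gamma\mid\gamma\in\G\}$, on which $C$ acts as zero and
\[
\begin{array}{ll}
A_\alpha:&(t^\beta f)\xi_\gamma=f(\alpha+\gamma)\,\xi_{\beta+\gamma},\\[4pt]
B_\alpha:&(t^\beta f)\xi_\gamma=-f(-\alpha-\beta-\gamma)\,\xi_{\beta+\gamma}.
\end{array}
\]
Their subquotients, among them the trivial module $\F\xi_0\subset A_0$, form
the \textbf{intermediate series}. Let $V^\vee$ denote the graded dual of
$V$, on which $L$ acts by negative transposes. Then
$A_\alpha^\vee\cong B_{-\alpha}$. Our aim is a short proof of the following
theorem of Su and Xin [SX, Theorem 1.1].

\begin{stmt}{Theorem 1.1}
Let $V$ be an irreducible quasifinite $L$-module.

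\textup{(i)} If $\G=\Z$ and $V$ is neither a highest nor a lowest weight
module, then $V$ belongs to the intermediate series.

\textup{(ii)} If $\G\not\cong\Z$, then $V$ belongs to the intermediate
series.
\end{stmt}

The highest weight modules left aside in (i) were described by Kac and
Liberati [KL], following Kac and Radul [KR]. Theorems of the same shape are
due to Mathieu [M] for the Virasoro algebra and to Su [S] for the Lie
algebras of Weyl type. The proof in [SX] reduces to modules with bounded
$\dim V_\gamma$, applies structure theorems on Virasoro modules, and solves
a system of polynomial matrix equations.

The closest earlier work is that of Chen, Chen, Liu and Su [CCLS]. Over
$\C$, they extend (i) to the algebras $\WW_{\infty,p}$, in which $\m$ is
replaced by any nonzero ideal $(p)$ of $\C[D]$, and they do so without the
Virasoro algebra. They too reduce to bounded dimensions. They then split the
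action into local components, build from these a representation of a sum of
copies of $\mathfrak{sl}_\infty$, prove it integrable, and find its weights
by counting Weyl group translates. The nilpotent components and the zeros of
$p$ are treated afterwards.

Our argument also applies to reducible modules. We say that $V$ is
\textbf{uniformly bounded} if $\sup_\gamma\dim V_\gamma<\infty$, and a
\textbf{weight module} if it is spanned by common eigenvectors of
$D_1,\dots,D_n$; the eigenvalues form their weights in $\F^n$. Put
$V^L=\{v\in V\mid Lv=0\}$, and call $V$ \textbf{reduced} if $V^L=0$ and
$LV=V$. For example, a weight module without the weight $0$ is reduced.

\begin{stmt}{Theorem 1.2}
Let $V$ be a reduced quasifinite weight $L$-module. Assume that

\textup{(i)} $\G=\Z$ and $V$ is uniformly bounded, or

\textup{(ii)} $\G\not\cong\Z$.

\noindent Then $V$ is a direct sum of irreducible modules of the
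intermediate series. In particular, $V$ belongs to that series if it is
indecomposable.
\end{stmt}

In [SX, Theorem 1.2] the last assertion is stated without assuming $V$
reduced. Example 3.2 shows that it does not hold in that generality.

We close with a word on the method. We use the same local components as
[CCLS], an idea which goes back to [KR]. What is new is the way from there
to the theorem. Finite dimensionality forces most products of two components
to vanish (Lemmas 2.3 and 2.4). The surviving products are then commutators,
so the action on $V$ or on $V^\vee$ is associative, and such a module is
recognized at once. This replaces all the other steps of [CCLS] listed above,
except for a standard criterion for highest weights (Lemma 2.7). It works for
every $\G$, and part (ii) costs one more paragraph. No result of the cited
papers is used without proof.

\sect{2. Quasifinite modules over $\WW_\infty$.}
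This section proves part (i) of both theorems. Up to and including
Corollary 2.6, the group $\G$ is arbitrary. We write $V$ for a quasifinite
$L$-module and $\rho$ for the action. ``Almost all'' means all but finitely
many.

For $\beta\ne0$ put $\Delta_\beta h=h(D+\beta)-h(D)$. In characteristic zero
this difference operator maps $\m$ onto $R$. Since
\[
[h,t^\beta f]=t^\beta f\,\Delta_\beta h\qquad\text{for }f,h\in\m,
\tag{2.1}
\]
every $\operatorname{ad}L_0$-stable subspace of $L_\beta$ has the form
$t^\beta I$ with $I$ an ideal of $R$. For $\G=\Z$, the next lemma should be
compared with [CCLS, Lemma 2.1 and Proposition 2.2].

\begin{stmt}{Lemma 2.1}
We have $[L_\beta,L_\gamma]=L_{\beta+\gamma}$ for $\beta\ne\pm\gamma$, and
$L_0=\sum_{\beta\ne0}[L_{-\beta},L_\beta]$. Hence $L=[L,L]$, and a subalgebra
containing almost all $L_\beta$ equals $L$.
\end{stmt}

\begin{pf}
If $\beta\ne\pm\gamma$, then $[L_\beta,L_\gamma]=t^{\beta+\gamma}I$ for an
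ideal $I$. A linear form $d$ satisfies
$[t^\beta d,t^\gamma d]=d(\gamma-\beta)\,t^{\beta+\gamma}d$. The forms with
$d(\gamma-\beta)\ne0$ generate $\m$, so $I=\m$.

Let $\beta\ne0$ and $k\in\m$, and write $k=\Delta_\beta h$ with $h\in\m$. Then
$h(\beta)=0$, so $h\in\m\cap\m_\beta=\m\m_\beta$. Thus
$h=\sum_if_i(D)g_i(D-\beta)$ with $f_i,g_i\in\m$, and
$k\equiv\sum_i[t^{-\beta}f_i,t^\beta g_i]$ modulo $\F C$. In the central
extension, (1.2) also gives
$2[t^\beta D,t^{-\beta}D]-[t^{2\beta}D,t^{-2\beta}D]=\beta^3C$.
\end{pf}

We now define the local components. If $I$ is an ideal of finite codimension
in $R$, then $R/I$ is the product of its localizations at the points
$x\in\F^n$, almost all of which are zero. Let $e_x\in R$ represent the
identity element of the factor at $x$. A polynomial which serves as $e_x$ for
$I$ also serves for every larger ideal.

Let $u=t^\beta f\in L_\beta$ with $\beta\ne0$. The annihilator of $V_\eta$ in
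$L_\beta$ is $t^\beta I$ for an ideal $I$ of finite codimension. Define
$u_x$ on $V_\eta$ to be $\rho(t^\beta fe_x)$. Doing so for each $\eta$ gives
operators $u_x$ of degree $\beta$ on $V$, and
\[
\rho(u)=\sum_{x\in\F^n}u_x .
\]
For $y-x\in\G\setminus\{0\}$, consider the space of operators
\[
E_{yx}=\{u_x\mid u\in L_{y-x}\}.
\]
The condition $y-x\in\G\setminus\{0\}$ is understood whenever this symbol is
written. By construction, for fixed $v\in V$ and $\beta\ne0$,
\[
E_{x+\beta,x}\,v=0\qquad\text{for almost all }x\in\F^n.
\tag{2.2}
\]

The commuting operators $\rho(h-h(0))$, $h\in R$, preserve each $V_\eta$. So
$V$ is a direct sum of graded generalized eigenspaces $V^\lambda$, indexed by
linear functionals $\lambda$ on $R$. The evaluations
$\ep_x\colon h\mapsto h(x)$, $x\in\F^n$, are linearly independent
functionals. The following lemma says that the $E_{yx}$ behave like matrix
units (cf.\ [CCLS, Lemma 4.2]).

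\begin{stmt}{Lemma 2.2}
\textup{(a)} $E_{yx}V^\lambda\subset V^{\lambda+\ep_y-\ep_x}$.

\textup{(b)} If $u\in L_\beta$, $u'\in L_\gamma$ and
$\beta,\gamma,\beta+\gamma\ne0$, then
\[
[u_y,u'_x]=\delta_{y,x+\gamma}(u\cdot u')_x-\delta_{x,y+\beta}(u'\cdot u)_y.
\]

\textup{(c)} $[E_{zy},E_{ax}]=0$ if $y\ne a$ and $z\ne x$.

\textup{(d)} $[E_{zy},E_{yx}]v=E_{zx}v$ for all $v\in V$, if $y\ne0$ and
$z\ne x$.
\end{stmt}

\begin{pf}
By (2.1), $\operatorname{ad}h$ acts on $L_{y-x}$ as multiplication by
$\Delta_{y-x}h$. On the factor of $R/I$ at $x$, this has the single
eigenvalue $h(y)-h(x)$. This gives (a).

Let $u=t^\beta f$ and $u'=t^\gamma g$ with $\beta,\gamma\ne0$, and fix $\eta$.
Choose an ideal $I\subset\m$ of finite codimension such that $t^\theta I$
kills $V_\eta+V_{\eta+\beta}+V_{\eta+\gamma}$ for each nonzero
$\theta\in\{\beta,\gamma,\beta+\gamma\}$. Choose $e_x,e_y$ for the smaller
ideal $\{h\in I\mid h(D+\beta),h(D+\gamma)\in I\}$. On $V_\eta$ we have
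$[u_y,u'_x]=\rho([t^\beta fe_y,t^\gamma ge_x])$, and modulo $I$,
\[
e_y(D+\gamma)\,e_x\equiv\delta_{y,x+\gamma}\,e_x,\qquad
e_x(D+\beta)\,e_y\equiv\delta_{x,y+\beta}\,e_y .
\]
By (1.1) this proves (b), and also (c) when the total degree is nonzero. In
total degree zero, a commutator as in (c) agrees on $V_\eta$ with an element
of $L_0$, so it preserves each $V^\lambda$. By (a) it also shifts $\lambda$ by
$\ep_z-\ep_y+\ep_a-\ep_x\ne0$. Hence it vanishes.

For (d), put $\beta=z-y$ and $\gamma=y-x$, and take $f\in\m$ with $f(y)\ne0$.
By (b), $[(t^\beta f)_y,(t^\gamma g)_x]=(t^{z-x}f(D+\gamma)g)_x$. As
$f(D+\gamma)$ is invertible in the factor at $x$ of any $R/I$, these operators
applied to $v$ give all of $E_{zx}v$ when $g$ runs through $\m$. The other
inclusion is contained in (b).
\end{pf}

The next observation drives the proof. A related one, for a single product
of degree zero, is used in [CCLS, proof of Theorem 4.1] to obtain nilpotency.

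\begin{stmt}{Lemma 2.3}
For $v\in V$ and $\theta\in\G$ there is a finite set
$T(v,\theta)\subset\F^n$ with the following property. If
$E_{zy}E_{ax}v\ne0$ and $z-y+a-x=\theta$, then
\[
a\in T(v,\theta)\cup\{y\}\qquad\text{and}\qquad x\in T(v,\theta)\cup\{z\}.
\]
\end{stmt}

\begin{pf}
Taking a finite union, we may assume $v\in V_\eta\cap V^\lambda$. Only
finitely many $V^\mu$ meet $V_{\eta+\theta}$ nontrivially. So by
Lemma 2.2(a) there are only finitely many possibilities for the functional
$\ep_z-\ep_y+\ep_a-\ep_x$. Let $T(v,\theta)$ consist of the points which
occur in one of them with nonzero coefficient. The coefficient of $\ep_a$ is
nonzero if $a\ne y$, and that of $\ep_x$ is nonzero if $x\ne z$.
\end{pf}

Say that a finite set $S\subset\F^n$ \textbf{supports} $v$ if $E_{yx}v=0$ for
all $x,y\notin S$. If such a set exists, $v$ has \textbf{finite support}.
This is a variant of the large annihilator condition of [DPS]. The vectors of
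finite support form a subspace.

\begin{stmt}{Lemma 2.4}
Suppose that $S$ supports $v$, that $a\notin S$ and that $y\ne a$. Then
$E_{zy}E_{ax}v=0$ and $E_{yz}E_{xa}v=0$.
\end{stmt}

\begin{pf}
Since $y\ne a$, for almost all $\beta\in\G$ the three points
\[
b=y+\beta,\qquad c=a+\beta,\qquad c'=a-\beta
\]
are distinct and lie outside
\[
S\cup\{0,a,x,y,z\}\cup T(v,z-y+a-x)\cup T(v,a-x).
\]
Fix such a $\beta$. As $E_{ac}v=E_{ac'}v=0$, Lemma 2.2(d) gives
$E_{ax}v=E_{ac}E_{cx}v=E_{ac'}E_{c'x}v$. By Lemmas 2.2(c) and 2.3,
\[
E_{zb}E_{ax}v=E_{ac}E_{zb}E_{cx}v=0,\qquad
E_{by}E_{ax}v=E_{ac'}E_{by}E_{c'x}v=0 .
\]
So $E_{zb}$ and $E_{by}$ kill $E_{ax}v$, and then so does $E_{zy}$ by
Lemma 2.2(d). The hypothesis and Lemmas 2.2(c), 2.2(d), 2.3 keep their form
when the two subscripts of every $E$ are interchanged and $\theta$ is replaced
by $-\theta$. This gives the second equality.
\end{pf}

We shall use Lemma 2.4 to arrive at the identity
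\[
\rho(u)\rho(u')=\rho(u\cdot u')\quad\text{for }u\in L_\beta,\ u'\in L_\gamma
\text{ with }\beta,\gamma,\beta+\gamma\ne0.
\tag{2.3}
\]

\begin{stmt}{Lemma 2.5}
If $V$ is a reduced weight module satisfying \textup{(2.3)}, then $V$ is a
direct sum of irreducible quotients of modules $A_\alpha$.
\end{stmt}

\begin{pf}
Let $\cB$ be the set of pairs $(\phi,s)\in\operatorname{End}V\times\cA$ such
that, for almost all $\beta$, we have $\rho(u)\phi=\rho(u\cdot s)$ for every
$u\in L_\beta$. It is an associative subalgebra, because
$\rho(u)\phi\phi'=\rho(u\cdot s)\phi'=\rho(u\cdot s\cdot s')$ for almost all
$\beta$. Let $\bar u\in\cA$ be the image of $u\in L$ modulo $\F C$. By (2.3),
the Lie homomorphism $u\mapsto(\rho(u),\bar u)$ sends $L_\gamma$ into $\cB$ for
$\gamma\ne0$. By Lemma 2.1 it sends all of $L$ into $\cB$. Therefore $\cB$
contains
\[
(\rho(C),0)\quad\text{and}\quad
\bigl(\rho(s)\rho(s')-\rho(s\cdot s'),\,0\bigr)\quad\text{for }s,s'\in\cA.
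\]
But $(\phi,0)\in\cB$ implies $\phi V\subset V^L=0$, again by Lemma 2.1. So
$C$ acts as zero and $V$ is a module over the associative algebra $\cA$.

Let $w\ne0$ be a homogeneous vector of weight $\alpha\ne0$. Then
$(t^\beta fh)w=h(\alpha)(t^\beta f)w$ for $f\in\m$ and $h\in R$. Take a linear
form $d$ with $d(\alpha)=1$, and put $w_\gamma=(t^\gamma d)w$. Then $w_0=w$ and
\[
(t^\beta f)w_\gamma=\bigl(t^{\beta+\gamma}f(D+\gamma)\,d\bigr)w
=f(\alpha+\gamma)\,w_{\beta+\gamma}.
\]
So $w$ generates a quotient of $A_\alpha$. Every $\xi_\gamma$ with
$\alpha+\gamma\ne0$ generates $A_\alpha$, so the only possible proper nonzero
submodule of $A_\alpha$ is the trivial one $\F\xi_{-\alpha}$. Since $V^L=0$,
the submodule generated by $w$ is irreducible. The quotient of $V$ by the sum
of all these submodules has no nonzero weight. It is therefore trivial, and
it is zero because $LV=V$. Finally, a sum of irreducible submodules is the
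direct sum of some of them.
\end{pf}

\begin{stmt}{Corollary 2.6}
Suppose that every vector of $V$ has finite support, and that $V$ is
irreducible or is a reduced weight module. Then $V$ is a direct sum of
irreducible modules of the intermediate series.
\end{stmt}

\begin{pf}
The weight vectors of a nonzero quasifinite module span a nonzero graded
submodule. So an irreducible $V$ is either the one-dimensional trivial module
or a reduced weight module, and we may assume the latter.

Let $P_a$ be the space of vectors killed by all $E_{zy}$ with $y\ne a$, and
$Q_a$ the space of vectors killed by all $E_{yz}$ with $y\ne a$. Put
$P=\sum_aP_a$ and $Q=\sum_aQ_a$. The set $\{x\}$ supports every vector of
$P_x$ and of $Q_x$, so Lemma 2.4 gives
\[
E_{ax}P\subset P_a,\qquad E_{xa}Q\subset Q_a .
\tag{2.4}
\]
In particular $P$ and $Q$ are graded submodules. If $S$ supports $v$ and
$a\notin S$, the same lemma gives $E_{ax}v\subset P$ and $E_{za}v\subset Q$.
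Choosing $a\in x+\G$ outside $S\cup\{0,x,z\}$, we get
$E_{zx}v=[E_{za},E_{ax}]v\subset P+Q$. Thus $V/(P+Q)$ is trivial. As $LV=V$, it
follows that $V=P+Q=LP+LQ$. The submodules $LP$ and $LQ$ are reduced, since
$L=[L,L]$ and $V^L=0$.

Let $u,u'$ be as in (2.3). By (2.4) and Lemma 2.2(b),
\begin{align*}
\rho(u)\rho(u')&=\sum_xu_{x+\gamma}u'_x=\sum_x[u_{x+\gamma},u'_x]
=\rho(u\cdot u')&&\text{on }P,\\
\rho(u')\rho(u)&=\sum_xu'_xu_{x+\gamma}=\sum_x[u'_x,u_{x+\gamma}]
=-\rho(u\cdot u')&&\text{on }Q.
\end{align*}
So the reduced weight modules $LP$ and $(LQ)^\vee$ satisfy (2.3). By
Lemma 2.5, $LP$ is a sum of irreducible quotients of modules $A_\alpha$, and
$LQ$ is a sum of irreducible submodules of modules
$A_\alpha^\vee\cong B_{-\alpha}$.
\end{pf}

It remains to show that vectors have finite support. Fix $v\in V$. For
nonzero points $x,y$ in the same coset of $\G$, write $x\sim y$ if $x=y$ or
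$E_{yx}v=E_{xy}v=0$. By Lemma 2.2(d) this is an equivalence relation on
$\F^n\setminus\{0\}$. By (2.2), for each $\beta\in\G$,
\[
x\sim x+\beta\qquad\text{for almost all }x\in\F^n.
\tag{2.5}
\]
We must show that, once finitely many points are removed from $\F^n$, each
coset of $\G$ lies in a single class.

For the rest of this section let $\G=\Z$. The following criterion and its
proof are known; see [S, Proposition 2.1], [SX, Lemma 2.2] and
[CCLS, Lemma 3.2].

\begin{stmt}{Lemma 2.7}
Let $V$ be irreducible and $k\ge1$. If $L_k$ and $L_{k+1}$ kill a homogeneous
vector $w\ne0$, then $V$ is a highest weight module. If $L_{-k}$ and
$L_{-k-1}$ do, then $V$ is a lowest weight module.
\end{stmt}

\begin{pf}
The two cases are symmetric, and we treat the first. By Lemma 2.1,
$L_mw=0$ for all large $m$. The vectors with this property form a graded
submodule, so every vector has it. Shift the grading so that $w\in V_0$. The
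PBW theorem gives $V=U(L_{>0})U(L_{\le0})w$, and $L_1,L_2$ generate $L_{>0}$.
Hence
\[
V_j=L_1V_{j-1}+L_2V_{j-2}\qquad\text{for }j\ge1.
\tag{2.6}
\]
Choose $K\ge1$ with $L_{\ge K}(V_{-1}+V_0)=0$. By (2.6) and induction,
$L_{\ge K}V_j=0$ for all $j\ge-1$. So $L_i=[L_{K+i},L_{-K}]$ kills $V_j$ for
$i=1,2$ and $j\ge K$. Now (2.6) gives $V_j=0$ for $j\ge K+2$. A common
eigenvector of $L_0$ in the top nonzero component is a highest weight vector.
\end{pf}

\begin{stmt}{Lemma 2.8}
Suppose that $V$ is irreducible and is neither a highest nor a lowest weight
module, or that $V$ is uniformly bounded. Then every $v\in V$ has finite
support.
\end{stmt}

\begin{pf}
We may assume $v\in V_\eta\cap V^\lambda$. By (2.5) with $\beta=1$, almost
every coset of $\Z$ lies in one class. Each remaining coset $b+\Z$ consists of
a finite set and two tails, $\{b-j\mid j\ge r\}$ and $\{b+j\mid j\ge r\}$ with
$r\ge1$, each lying in one class. We have to join the tails. By Lemma 2.2(d)
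it suffices to find $x$ in the lower tail and $y$ in the upper tail with
$E_{yx}v=0$, and a possibly different such pair with $E_{xy}v=0$.

In the first case take $x=b-j$ and $y=b+j$, with $j$ so large that both lie
outside $T(v,\theta)$ for $\theta=\pm1,\pm2$. By Lemma 2.3, $E_{yx}v$ is killed
by $L_{-2j-1}$ and $L_{-2j-2}$, and $E_{xy}v$ is killed by $L_{2j+1}$ and
$L_{2j+2}$. Both spaces vanish by Lemma 2.7.

In the second case let $\dim V_j\le N$ for all $j$, and take $N+1$ pairs
$(x,y)$ with the same difference. The spaces $E_{yx}v$ lie in one homogeneous
component and, by Lemma 2.2(a), in distinct generalized eigenspaces. So one
of them is zero. The same applies to the spaces $E_{xy}v$.
\end{pf}

Lemma 2.8 and Corollary 2.6 prove Theorems 1.1(i) and 1.2(i).

\sect{3. Quasifinite modules over $\WW(\G,n)^{(1)}$.}
By Corollary 2.6, part (ii) of both theorems follows from the next lemma. Its
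proof is the usual argument that a noncyclic torsion-free abelian group has
one end.

\begin{stmt}{Lemma 3.1}
If $\G\not\cong\Z$, then every vector $v$ of a quasifinite $L$-module has
finite support.
\end{stmt}

\begin{pf}
Fix $0\ne\theta\in\G$. The subgroup $\Z\theta$ has infinite index, since a
finite index $m$ would give $\G\cong m\G\subset\Z\theta$. Call the cosets of
$\Z\theta$ in $\F^n$ lines, and call a line good if it lies in a single class
of $\sim$. By (2.5), almost all lines are good. So in each coset of $\G$ we
can choose a good line $\ell$. Any line in that coset has the form
$\ell+\beta$ with $\beta\in\G$. By (2.5), almost all of its points lie in the
class of $\ell$, and if it is good then all of them do. Hence only finitely
many points of $\F^n$ lie outside the class chosen for their coset. The set of
these points supports $v$.
\end{pf}

This completes the proofs of Theorems 1.1 and 1.2. For any $V$, the module
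$LV/(LV)^L$ is reduced, because $L=[L,L]$. So without the assumption that $V$
is reduced, Theorem 1.2 still describes $V$ up to a trivial submodule and a
trivial quotient. These trivial pieces do lead outside the intermediate
series.

\vspace{5pt}
\textbf{Example 3.2.}
Let $\G$ be arbitrary. Enlarge $A_0$ by a vector $\zeta$, which plays the role
of $\log t_1$, and set
\[
(t^\beta f)\zeta=\frac{\partial f}{\partial D_1}(0)\,\xi_\beta,\qquad
C\zeta=0 .
\]
By (1.1) and the Leibniz rule this defines an $\cA$-module, hence an
$L$-module. Let $X$ be its quotient by $\F\xi_0$, with $\zeta$ in degree $0$.
Then $X$ is a weight module in which each $\gamma\in\G$ is a weight of
multiplicity one. It is generated by its zero weight space $\F\zeta$, so it is
indecomposable.

If $X$ were a subquotient of some $A_\alpha$ or $B_\alpha$, comparison of
weights would give $X\cong A_0$ or $X\cong B_0$. The first is impossible
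because $L\zeta\ne0$. The second is impossible because the element
$D_1^2\in L_0$ acts in weight $\gamma$ by $\gamma_1^2$ on $X$ and by
$-\gamma_1^2$ on $B_0$.

Even multiplicity one can fail. The submodule of $X\oplus B_0$ generated by
$(\zeta,\xi_0)$ has zero weight space $\F(\zeta,\xi_0)$, so it is
indecomposable. Each nonzero weight $\beta\in\G$ occurs in it twice, since
$f\mapsto\frac{\partial f}{\partial D_1}(0)$ and $f\mapsto f(-\beta)$ are
linearly independent functionals on $\m$.

\vspace{15pt}
\centerline{\textbf{References}}
{\small
\begin{list}{}{\setlength{\leftmargin}{4.2em}\setlength{\labelwidth}{3.7em}%
\setlength{\itemsep}{1pt}}
\item[{[CCLS]}] H.~Chen, Y.~Chen, Y.~Liu and Y.~Su, Quasifinite modules for
polynomial ideals of differential operators on the circle, arXiv:2612.17095
(2026).
\item[{[DPS]}] E.~Dan-Cohen, I.~Penkov and V.~Serganova, A Koszul category of
representations of finitary Lie algebras, \textit{Adv. Math.} \textbf{289}
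(2016), 250--278; arXiv:1105.3407.
\item[{[KL]}] V.~Kac and J.~Liberati, Unitary quasi-finite representations of
$W_\infty$, \textit{Lett. Math. Phys.} \textbf{53} (2000), 11--27.
\item[{[KR]}] V.~Kac and A.~Radul, Quasifinite highest weight modules over the
Lie algebra of differential operators on the circle, \textit{Comm. Math.
Phys.} \textbf{157} (1993), 429--457.
\item[{[M]}] O.~Mathieu, Classification of Harish-Chandra modules over the
Virasoro Lie algebra, \textit{Invent. Math.} \textbf{107} (1992), 225--234.
\item[{[S]}] Y.~Su, Classification of quasifinite modules over the Lie
algebras of Weyl type, \textit{Adv. Math.} \textbf{174} (2003), 57--68.
\item[{[SX]}] Y.~Su and B.~Xin, Classification of quasifinite
$\WW_\infty$-modules, \textit{Israel J. Math.} \textbf{151} (2006), 223--236;
arXiv:math/0511523.
\end{list}}

\end{document}
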